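\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\best}[2]{#1[1{:}#2]}

\begin{document}
\title{A Short Analysis of Prior-Independent Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chawla, Hartline, Malec, and Sivan~\cite{CHMS13} proved that a truthful,
prior-independent mechanism, called bounded overload, schedules $n$ stochastic
jobs on $m$ unrelated machines with expected makespan at most $200\,n/m$ times
the optimum for $m/2$ machines. We prove this theorem in half a page, using one
exchange argument and a union bound. The mechanism and the hypotheses are
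unchanged, and the constant drops from $200$ to $11.1$. We also give short
derivations of their guarantees for the two-stage sieve mechanism.
\end{abstract}

\section{Introduction}

We consider makespan minimization on unrelated machines that hold their runtimes
as private information. The runtimes are independent random variables. Their
distribution may vary from job to job, but not from machine to machine. The
designer wants a truthful mechanism that has small expected makespan and does not
need to know the distributions.

The VCG mechanism sends each job to its fastest machine. This keeps every job
short, but it may crowd many jobs onto one machine. Chawla, Hartline, Malec, and
Sivan~\cite{CHMS13} remedy this by minimizing total work subject to a cap on the
number of jobs per machine. Their main theorem says that with a cap of $7n/m$,
this \emph{bounded overload} mechanism is within a factor $200\,n/m$ of the
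optimal expected makespan on half of the machines. The difficulty is to show that
the cap does not force some job onto a very slow machine.

The original proof tracks the \emph{rank} of a job's machine in that job's order
of preference, and bounds it by a geometric random variable. Converting the rank
into a runtime takes three further tools. A coupling compares the $i$th smallest
of $m$ draws with the largest of $4^i$ minima of $m/2$ draws. A random matching
argument handles maxima over a random number of copies. Finally, the correlation
gap theorem for submodular functions removes the dependence between jobs.

Our observation is that ranks can be avoided altogether. Schedule all jobs except
$j$. More than half of the machines still have room, and this set of machines is
independent of the runtimes of $j$. By an exchange argument, the mechanism gives
$j$ a runtime no larger than its minimum over the set. That minimum is taken over
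at least $m/2$ fresh draws, so it is already of the form that appears in the
benchmark. A union bound over the jobs completes the proof.

Section~\ref{sec:bo} contains the whole argument and uses no lemma from elsewhere.
The later sections recover the remaining guarantees of~\cite{CHMS13}.

\subsection*{Related work}

The closest work is~\cite{CHMS13}, which contains the only earlier proof of the
theorem that we know of. We refer to its results by their numbers in the arXiv
version. We keep three of its ideas, and prove each where it is used: the exchange
argument behind its ``last entry'' procedure (Lemma~3.1 there), the use of
deferred decisions with a count of the full machines (Lemma~3.2), and the
comparison with independent variables at a loss of $e/(e-1)$ (Lemma~2.11). The
last is a case of the correlation gap of Agrawal, Ding, Saberi, and
Ye~\cite{ADSY10}, and the two-line proof for maxima that we use is standard. What
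is new is the direct comparison with the minimum over the machines that have room.
It makes the geometric ranks and both order statistic lemmas (Lemmas~2.8 and~2.10
there) unnecessary. A similar step appears in auction theory, where Roughgarden,
Talgam-Cohen, and Yan~\cite{RTY12} and Eden et al.~\cite{EFFTW17} leave out one
item to find bidders whose values for it are fresh draws.

Truthful scheduling goes back to Nisan and Ronen~\cite{NR01}. Without a prior, no
deterministic truthful mechanism has ratio below $m$, as Christodoulou,
Koutsoupias, and Kov\'acs~\cite{CKK23} proved. In the present stochastic model,
Giannakopoulos and Kyropoulou~\cite{GK17} showed that VCG has ratio
$\Theta(\log m/\log\log m)$. They also showed that its ratio is at most $4$ when
there are at least $m\ln m$ i.i.d.\ jobs with a continuous monotone hazard rate
distribution. We borrow their use of exponential moments to analyze the sieve.
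Mu'alem~\cite{M26} studies VCG with replicated machines, and gives lower bounds
for Bayesian incentive compatible mechanisms.

\section{Preliminaries and main results}
\label{sec:prelim}

There are $n\ge1$ jobs and $m$ machines, and $\eta=n/m$ is the \emph{load factor}.
Job $j$ has runtime $T_{ij}\ge0$ on machine $i$. The prior is a
\emph{machine-symmetric product distribution}: all the $T_{ij}$ are independent,
and $T_{ij}$ is distributed as a variable $T_j$ that does not depend on $i$. We
allow atoms and unbounded supports. A schedule assigns each job to one machine.
The \emph{work} of a machine is the total runtime of its jobs, and the
\emph{makespan} is the largest work of a machine. Logarithms are in base two,
except for $\ln$.

The following mechanisms are from~\cite{CHMS13}. With VCG payments they are
truthful, so we need only analyze their schedules on the true runtimes.

\begin{description}
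\item[bounded overload] Given an integer \emph{capacity} $K$, choose a schedule of
least total work among those with at most $K$ jobs on each machine. Ties may be
broken in any way. \emph{Overload $c$} means at most $c\eta$ jobs per machine,
that is, $K=\lfloor c\eta\rfloor$.

\item[sieve] Given a \emph{reserve} $\beta$, send each job to its fastest machine
if its runtime there is at most $\beta$, and otherwise leave it over. Ties between
machines are broken uniformly at random, independently for each job.

\item[sieve and bounded overload] Given $\beta$ and a \emph{partition parameter}
$\delta\le2/3$, let $h=\lfloor\delta m/2\rfloor$. Run the sieve on $m-2h$
machines. If $N$ jobs are left over, schedule them on the other $2h$ machines by
bounded overload with capacity $\lceil 7N/(2h)\rceil$. We round up here so that
a schedule exists for every $N$.
\end{description}

Write $\best{T_j}{h}=\min_{i\le h}T_{ij}$. The \emph{expected worst best runtime}
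and the \emph{expected average best runtime} on $h$ machines are
\[
W_h=\E\Bigl[\max_j \best{T_j}{h}\Bigr]
\qquad\text{and}\qquad
A_h=\frac1h\sum_j\E\bigl[\best{T_j}{h}\bigr].
\]
Any schedule on $h$ machines spends at least $\best{T_j}{h}$ on job $j$, so both
are lower bounds on the expected optimal makespan on $h$ machines. Both are
nonincreasing in $h$.

A distribution with a density has a \emph{monotone hazard rate} (MHR) if
$-\ln\Pr[T_j>t]$ is convex in $t$. For such distributions the benchmarks change
little when machines are removed. The next lemma, a form of Lemma~2.1
of~\cite{CHMS13}, is needed only for Corollary~\ref{cor:mhr}.

\begin{lemma}\label{lem:mhr}
If all runtimes are MHR and $1\le h\le m$, then $W_h\le (m/h)W_m$ and
$A_h\le(m/h)^2A_m$.
\end{lemma}

\subsection{Main Results}

Our main result contains Theorem~2.2 of~\cite{CHMS13}, which is its last sentence
with $200$ in place of $11.1$.

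\begin{theorem}\label{thm:main}
For every machine-symmetric product distribution and every integer $K\ge2\eta$,
bounded overload with capacity $K$ has expected makespan at most
$\frac{e}{e-1}K\,W_{\lceil m/2\rceil}$. In particular, with overload $7$ it is an
$11.1\eta$ approximation to the expected worst best runtime, and so to the
expected optimal makespan, on $m/2$ machines.
\end{theorem}

Overload $7$ admits a schedule only when $\eta\ge1/7$, which is implicit in the
last sentence and in~\cite{CHMS13}. For smaller $\eta$, the first sentence with
$K=1$ gives the factor $e/(e-1)$. For odd $m$, the bound holds with $m/2$ rounded
in either direction, since $W_h$ is nonincreasing.

The next two results are Theorems~2.4 and~2.6 of~\cite{CHMS13}. In both, all
runtimes are i.i.d.\ copies of one variable $T$, and we take $m\ge8$. We write
$h=\lfloor\delta m/2\rfloor$ and $\tau=\E[\best{T}{h}]$, so that $A_h=n\tau/h$,
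and we exclude the trivial cases $\tau=0$ and $\tau=\infty$.

\begin{theorem}\label{thm:sqrt}
With $\delta=2/3$ and $\beta=n\tau/(m\sqrt{\log m})$, sieve and bounded overload
has expected makespan $O(\sqrt{\log m})\cdot\max(W_h,A_h)$.
\end{theorem}

The reserve is printed in~\cite{CHMS13} as $n\tau/(m\log m)$, but the proof there
uses a reserve of the order given above. At the end of Section~\ref{sec:sieve} we
show that this correction is necessary.

\begin{theorem}\label{thm:loglog}
If $n\ge m\log m$, then with $\delta=1/\log\log m$ and $\beta=2n\tau/(m\log m)$,
sieve and bounded overload has expected makespan $O(1)\cdot\max(W_h,A_h)$.
\end{theorem}

Applying Lemma~\ref{lem:mhr}, with $m/\lceil m/2\rceil\le2$ for the first theorem
and $m/h\le4/\delta$ for the other two, gives guarantees against all $m$ machines.

\begin{corollary}\label{cor:mhr}
For MHR runtimes, the mechanisms of Theorems~\ref{thm:main} (with overload $7$),
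\ref{thm:sqrt}, and~\ref{thm:loglog} approximate the expected optimal makespan on
$m$ machines within factors $23\eta$, $O(\sqrt{\log m})$, and
$O((\log\log m)^2)$, respectively.
\end{corollary}

\subsection{Probabilistic Analysis}

For Theorem~\ref{thm:main} we use the identity $\E[Z]=\int_0^\infty\Pr[Z>t]\,dt$
for $Z\ge0$, and the inequality
\begin{equation}\label{eq:chord}
1-e^{-s}\ \ge\ (1-1/e)\min(1,s)\qquad(s\ge0),
\end{equation}
which holds because the left side is concave, increasing, and zero at $s=0$. For
the sieve we also use the following standard bound, proved in
Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:sums}
Suppose that each of $Y_1,\dots,Y_k$ has mean at most $\mu$ and is a sum of
independent variables with values in $[0,\beta]$. Then
$\E[\max_iY_i]\le\beta\ln k+(e-1)\mu$.
\end{lemma}

\section{The bounded overload mechanism}
\label{sec:bo}

Fix an integer capacity $K\ge2\eta$. Call a schedule \emph{feasible} if it puts at
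most $K$ jobs on each machine. Let $X_j$ be the runtime of job $j$ on the machine
to which the mechanism sends it.

\begin{lemma}\label{lem:room}
For each job $j$ there is a set $S_j$ of more than $m/2$ machines, determined by
the runtimes of the other jobs, such that $X_j\le T_{ij}$ for all $i\in S_j$.
\end{lemma}

\begin{proof}
Among the feasible schedules of the jobs other than $j$, let $\sigma$ be the
lexicographically first one of least total work. Let $S_j$ be the set of machines
with fewer than $K$ jobs in $\sigma$. At most $(n-1)/K<m/2$ machines lie outside
$S_j$.

Let $w$ be the total work of the mechanism's schedule and $w'$ that of $\sigma$.
Deleting $j$ from the mechanism's schedule keeps it feasible, so $w'\le w-X_j$.
Adding $j$ to $\sigma$ on a machine $i\in S_j$ keeps it feasible, so
$w\le w'+T_{ij}$. Hence $X_j\le w-w'\le T_{ij}$.
\end{proof}

\begin{mainagain}
For every machine-symmetric product distribution and every integer $K\ge2\eta$,
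bounded overload with capacity $K$ has expected makespan at most
$\frac{e}{e-1}K\,W_{\lceil m/2\rceil}$. In particular, with overload $7$ it is an
$11.1\eta$ approximation to the expected worst best runtime, and so to the
expected optimal makespan, on $m/2$ machines.
\end{mainagain}

\begin{proof}
Let $h=\lceil m/2\rceil$ and fix $t\ge0$. Put $p_j=\Pr[T_j>t]^h$ and
$s=\sum_jp_j$. If $X_j>t$, then by Lemma~\ref{lem:room} the runtime of $j$ exceeds
$t$ on every machine of $S_j$. This set has at least $h$ members and is
independent of the runtimes of $j$. So $\Pr[X_j>t]\le p_j$, and the union bound
gives
\[
\Pr\Bigl[\max_jX_j>t\Bigr]\ \le\ \min(1,s).
\]
On the other hand, by independence and \eqref{eq:chord},
\[
\Pr\Bigl[\max_j\best{T_j}{h}>t\Bigr]
\ =\ 1-\prod_j(1-p_j)\ \ge\ 1-e^{-s}\ \ge\ (1-1/e)\min(1,s).
\]
Integrating over $t$ yields $\E[\max_jX_j]\le\frac{e}{e-1}W_h$. The makespan is at
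most $K\max_jX_j$, which proves the first claim.

With overload $7$, the capacity $K=\lfloor7\eta\rfloor\ge1$ lies between $7\eta/2$
and $7\eta$. So the first claim applies, and $7e/(e-1)<11.1$.
\end{proof}

\section{The sieve and bounded overload mechanism}
\label{sec:sieve}

In this section all runtimes are i.i.d. Theorems~\ref{thm:sqrt}
and~\ref{thm:loglog} both follow by choosing parameters in one inequality. In both
settings $\delta\le2/3$ and $\delta m/2\ge1$, so $\delta m/4\le h\le m/3$.

\begin{lemma}\label{lem:two}
For every $\beta>0$ and every integer $r\ge1$ with $(r+2)h\le m$, sieve and
bounded overload has expected makespan at most
\[
\beta\ln m+2A_h+\Bigl(2+\frac{8n}{h}\Bigl(\frac{\tau}{\beta}\Bigr)^{r}\Bigr)W_h .
\]
\end{lemma}

\begin{proof}
We bound the expected makespans of the two stages and add them.

The sieve uses $k=m-2h\ge h$ machines. The work of each is a sum of independent
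contributions in $[0,\beta]$, one per job. A job contributes at most
$\E[\best{T}{k}]\le\tau$ in expectation to all $k$ machines together. By symmetry,
each machine has expected work at most $n\tau/k\le A_h$. Lemma~\ref{lem:sums}
bounds the expected makespan of this stage by $\beta\ln m+2A_h$.

The sieve's machines contain $r$ disjoint groups of size $h$. A job is left over
only if its best runtime exceeds $\beta$ in every group. By Markov's inequality
and independence, $\E[N]\le n(\tau/\beta)^r$.

Now condition on the first stage. This fixes the $N\le n$ leftover jobs and leaves
their runtimes on the other $2h$ machines i.i.d. If $N\ge1$,
Theorem~\ref{thm:main} bounds the conditional expected makespan of the second
stage by
\[
\frac{e}{e-1}\Bigl\lceil\frac{7N}{2h}\Bigr\rceil W_h
\ \le\ \Bigl(2+\frac{8N}{h}\Bigr)W_h .
\]
The bound is trivial if $N=0$. Taking expectations finishes the proof.
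\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Apply Lemma~\ref{lem:two} with $r=1$. We have $\beta\ln m\le A_h\sqrt{\log m}$ and
$(n/h)(\tau/\beta)=(m/h)\sqrt{\log m}\le6\sqrt{\log m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Apply Lemma~\ref{lem:two} with $r=\lfloor2/\delta\rfloor-2$. We have
$\beta\ln m\le2n\tau/m\le A_h$. Also $\tau/\beta=m\log m/(2n)\le1/2$ and
$r\ge2\log\log m-3$, so
\[
\frac nh\Bigl(\frac\tau\beta\Bigr)^r
\le\frac nh\cdot\frac{m\log m}{2n}\cdot2^{1-r}
\le\frac mh\cdot\frac{8}{\log m}
\le\frac{32\log\log m}{\log m}\le32. \qedhere
\]
\end{proof}

\paragraph{The reserve in Theorem~\ref{thm:sqrt}.}
The theorem fails with the reserve $n\tau/(m\log m)$. Let $m$ be large,
$L=\log m$, and $n=\lfloor mL/4\rfloor$, and let $T\in\{1,L\}$ with
$\Pr[T=L]^h=1/L$. Then $\tau<2$ and $\max(W_h,A_h)=O(L)$. The reserve is below
$1$, so every job reaches the second stage, where we break ties uniformly at
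random.

Without the cap, each job would go to a uniformly random one of the $2h$ machines,
independently of its best runtime and of the other jobs. The mean number of jobs
on a machine is then $\nu=n/(2h)\ge L/3$. By the Chernoff bound, some machine
exceeds the cap with probability at most $m(e^6/7^7)^{\nu}=o(1)$. So the capped
and uncapped schedules can be coupled to agree with probability $1-o(1)$.

Each job has runtime $L$ on all $2h$ machines with probability $1/L^2$, so with
probability $1-o(1)$ there are $\Theta(m/L)$ such jobs. When $\Theta(m/\log m)$
balls are thrown independently and uniformly into $\Theta(m)$ bins, some bin gets
$\Omega(\log m/\log\log m)$ of them with probability
$1-o(1)$~\cite[Theorem~1]{RS98}. The expected makespan is therefore
$\Omega(L^2/\log L)$, and the ratio is $\Omega(\log m/\log\log m)$.

\section{Deferred proofs}
\label{sec:deferred}

We prove the two auxiliary lemmas of Section~\ref{sec:prelim}. Neither is used in
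Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Since $e^y\le1+(e-1)y$ on $[0,1]$, each summand $Z$ satisfies
$\E[e^{Z/\beta}]\le e^{(e-1)\E[Z]/\beta}$. By independence,
$\E[e^{Y_i/\beta}]\le e^{(e-1)\mu/\beta}$. Jensen's inequality now gives
\[
e^{\E[\max_iY_i]/\beta}\ \le\ \sum_i\E\bigl[e^{Y_i/\beta}\bigr]
\ \le\ k\,e^{(e-1)\mu/\beta},
\]
and we take logarithms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mhr}]
As in~\cite{CHMS13}, we use the convexity of $H(t)=-\ln\Pr[T_j>t]$. Since
$H(0)=0$, we have $mH(ht/m)\le hH(t)$, and so
\[
\Pr\bigl[\best{T_j}{h}>t\bigr]=e^{-hH(t)}\ \le\ e^{-mH(ht/m)}
=\Pr\Bigl[\frac mh\,\best{T_j}{m}>t\Bigr].
\]
Thus $\best{T_j}{h}$ is stochastically dominated by $\frac mh\best{T_j}{m}$. The
jobs are independent, so the domination passes to the maximum and to the sum over
$j$. Averaging over $h$ machines instead of $m$ accounts for the second factor of
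$m/h$ in the bound on $A_h$.
\end{proof}

\section{Conclusions}

The guarantee for bounded overload rests on one fact: the other jobs leave many
machines with room, and which machines these are does not depend on the job at
hand. The same proof gives somewhat more. For any integer $K>\eta$, the set $S_j$
has more than $m-n/K$ members, so the benchmark may be given
$\lceil m-n/K\rceil$ machines. Also, a job's runtimes need not be independent
across machines. If the jobs are independent and each has an exchangeable vector
of runtimes, the argument applies with $p_j=\Pr[\best{T_j}{h}>t]$.

Our argument does not reach the benchmark with all $m$ machines, because it gives
up on every machine that the other jobs fill. It would be interesting to know
whether bounded overload is a constant approximation to that benchmark when $n=m$,
with no condition on the hazard rate.

\end{document}
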